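\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\swapnumbers
\theoremstyle{plain}
\newtheorem{clm}{Claim}
\newtheorem*{clm*}{Claim}
\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\core}{\mathfrak{C}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
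\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sub}{\subseteq}
\newcommand{\rSigma}{\mathrm{r}\Sigma}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}

\title{A simpler proof that the ultra-stack inherits strong cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg's ultra-stack, built in a coarsely iterable model $W$ of $\ZFC$, is a definable iterable premouse with the same strong cardinals as $W$, in which the Woodin cardinals of $W$ remain Woodin. We give a simpler proof of this theorem.

That the stack is well-defined follows from an ordinary comparison of two premice, with one new rule: when they line up, one of them is exchanged for the other head of its bicephalus. Iterability is proved by inserting all auxiliary ultrapowers linearly into the background tree, which leaves two inductive hypotheses to maintain.
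\end{abstract}

\section{Introduction}

Let $W$ be an iterable model of $\ZFC$. Can one define over $W$ a premouse which has all the strong and Woodin cardinals of $W$? For Woodin cardinals, the fully backgrounded construction of Mitchell and Steel \cite{fsit} is enough. But that construction can lose a strong cardinal, because ultrapowers of $W$ may build mice for which $W$ has no background extenders. Steel's local $K^c$-construction \cite{local} solves the problem when $W$ is itself a mouse. Schlutzenberg \cite[Theorem 6.18]{S} solved it in general, by letting a construction import mice from ultrapowers of $W$ and then stacking everything that such constructions produce.

We reprove Schlutzenberg's theorem, for the same model and under the same hypotheses (Theorem \ref{tm:main}). The original proof has two difficult parts.

The first is that two mice competing for the same place in the stack are equal. This is shown in \cite[Theorem 4.3]{S} by comparing a generalized bicephalus with itself, a method going back to \cite[\S9]{fsit}. That comparison follows up to four premice at once. Its final configuration is analysed, and the result is pulled back to the original bicephalus. In \S\ref{sec:biceph} we follow just two premice, and switch heads whenever they line up. The comparison then never stops, which is already the contradiction.

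The second is iterability. The lifting in \cite{S} has twelve inductive hypotheses, and separates standard from non-standard stages, stable from unstable nodes, and $\nu$-high from $\nu$-low embeddings. In \S\ref{sec:it} we apply every auxiliary extender to the model in which it is found. An imported mouse then becomes an ordinary core after finitely many ultrapowers, and these distinctions disappear. Ultrapowers were introduced into resurrection by Schlutzenberg \cite{res}, to deal with type 3 premice, and he inserts order $0$ measures linearly in \cite[\S6.1]{scales}. We use both ideas. The passage from coherence to large cardinals in \S\ref{sec:stack} also follows earlier work, namely \cite[Lemma 11.4]{fsit} and \cite[\S6]{S}, although our induction runs only over cardinals.

No result of \cite{S} is assumed. Beyond the basic theory of premice and iteration trees, we quote the four general facts in \S\ref{sec:prelim}. The theorem assumes iterability for arbitrary coarse trees, and we use this: unlike those in \cite{S}, our background trees may overlap. We do not reprove the variant for fine structural $W$ \cite[Theorem 6.19]{S}, or the separate results of \cite{S} on condensation.

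\subsection{Notation and terminology}

\paragraph{Premice.} Premice have Mitchell--Steel indexing, and superstrong extenders are allowed; see \cite{outline} and \cite[\S1.1]{S}. We write $P|\alpha$ for the initial segment of height $\alpha$ and $P||\alpha$ for its passive version. Two premice are \textbf{lined up} if one is an initial segment of the other. If $P$ has no cardinal above $\rho$ then $\rho^{+P}=\OR^P$. For active $P$ we write $\nu(P)$ for the natural length of its extender $F^P$. Embeddings act on $\core_0(P)$, which is the squash when $P$ is type 3. In the other active cases the language has a constant for $\nu(P)$.

\paragraph{Extenders.} All extenders are short. In a model of $\ZFC$, $\str(G)$ is the largest cardinal $\theta$ with $\her_\theta\sub\Ult(V,G)$; so $\str(G)\le i_G(\crit(G))$. We say $G$ \textbf{backgrounds} an active $S$ if $\crit(G)=\crit(F^S)$, $F^S\rest\nu(S)\sub G$ and $\str(G)\ge\nu(S)$.

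\paragraph{Trees.} Coarse trees are as in \cite{ms}, with no normality requirement. If all extenders chosen at indices in $[\beta,\alpha)$ have strength $>\mu$, then the models at $\beta$ and $\alpha$ have the same $\pow(\mu)$. So an extender of the latter with critical point $\mu$ can be applied to the former.

For a $k$-maximal tree on a premouse, with models $M_\alpha$ and extenders $E_\alpha$, put $\lambda_\alpha=\lh(E_\alpha)$, $\nu_\alpha=\nu(E_\alpha)$ and $e_\alpha=M_\alpha|\lambda_\alpha$. Recall that for $\beta<\alpha$,
\begin{equation}\label{eq:tree}
\begin{gathered}
\nu_\beta<\nu_\alpha,\qquad \lambda_\beta\le\lambda_\alpha,\qquad e_\beta||\lambda_\beta=M_\alpha||\lambda_\beta,\qquad \lambda_\beta\le\rho_{\deg(\alpha)}^{M_\alpha},\\
\lambda_\beta\text{ is a cardinal of }M_\alpha\text{ or its height.}
\end{gathered}
\end{equation}
A premouse is \textbf{$k$-iterable} if it is $(k,\om_1,\om_1+1)^*$-iterable.\footnote{The game ends when the total length of the stack reaches $\om_1$. This is automatic when $\om_1$ is regular.} The background theory is $\ZF$. Comparison arguments are carried out in the $\ZFC$ model $\mathrm{HOD}_{\Sigma,x}$, where $\Sigma$ is the relevant strategy and $x\sub\OR$ codes the structure.

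\section{Fine structural preliminaries}\label{sec:prelim}

The first two facts are due to Mitchell and Steel \cite[\S\S8, 10]{fsit}, with corrections and extensions in \cite{ssz,wdj,outline}. For superstrong extenders see \cite{operator,fsfni}.

\begin{fact}\label{fact:solid}
Let $P$ be $n$-sound and $n$-iterable.
\begin{enumerate}[label=(\alph*)]
\item $P$ is $(n+1)$-universal and $(n+1)$-solid. Its core $C=\core_{n+1}(P)$ is $(n+1)$-sound, and $C||\rho^{+C}=P||\rho^{+P}$ for $\rho=\rho_{n+1}^P$.
\item (Condensation) If $N'\pins P$ and $\pi:N\to N'$ is elementary with critical point $\rho=\rho_\om^N$, then either $N\pins N'$, or $N'|\rho$ is active and $N\pins\Ult(N'|\rho,F^{N'|\rho})$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:isc}
Let $P$ satisfy the definition of an active premouse, except perhaps for the initial segment condition (ISC), and let $\delta$ be its largest cardinal. Suppose $\nu(P)$ is a successor, $F^P$ is not of type Z, and the trivial completion of $F^P\rest\delta$ is on the sequence of $P$. (We call such a $P$ a \textbf{pseudo-premouse}, and iterate it like a type 2 premouse.) If $P$ is $0$-iterable then it is a premouse.
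\end{fact}

The next fact is the preservation of the pair $(z,\zeta)$; see \cite[\S2]{extmax} and \cite[Fact 3.8]{fsfni}. It does not require the extenders to be close to the models.

\begin{fact}\label{fact:pres}
Let $P$ be $(k+1)$-sound. Let $i:P\to Q$ come from a non-trivial wellfounded sequence of degree $k$ ultrapowers by weakly amenable extenders.
\begin{enumerate}[label=(\alph*)]
\item If each critical point is below the current $\rho_{k+1}$, then $Q$ is $(k+1)$-sound, $i$ preserves $p_{k+1}$, and $\rho_{k+1}^Q=\sup i``\rho_{k+1}^P$.
\item If each critical point is $\ge\rho_{k+1}^P$, then $Q$ is $k$-sound but not $(k+1)$-sound, and $Q$ determines $P$ and $i$. Namely, $i$ uncollapses the $\rSigma_{k+1}$-hull in $Q$ of $\zeta\cup z\cup\{\vec p_k^{\,Q}\}$, for the least pair $(z,\zeta)$ such that the $\rSigma_{k+1}$-theory of these parameters is not in $Q$.
\end{enumerate}
\end{fact}

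The last fact, due to Steel and Schlutzenberg \cite[Theorem 1.2]{def}, is used only to see that strong cardinals of the inner model are strong in $W$.\footnote{The proof in \cite{def} quotes condensation from \cite{S} in order to weaken its iterability hypothesis. We have iterability for stacks, under which classical condensation is available.}

\begin{fact}\label{fact:strong}
Let $P$ be $0$-iterable, and suppose $P$ satisfies ``$E$ is a total, countably complete extender, $\nu(E)$ is a cardinal, and $\her_{\nu(E)}\sub\Ult(V,E)$''. Then the trivial completion of $E$ is on the sequence of $P$.
\end{fact}

\begin{dfn}
Let $P,Q$ be $k$-sound and of the same type. For $k<\om$, a \textbf{$k$-map} $\pi:P\to Q$ is an $\rSigma_k$-elementary map which preserves cardinals and $\vec p_k$, and restricts to a $\Sigma_0$-elementary map between the $k$th standard reducts. An \textbf{$\om$-map} is an elementary map.
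\end{dfn}

These are essentially the cardinal preserving $\Sigma_0^{(k)}$-embeddings of \cite{zeman}. They include the $k$-embeddings, and are closed under composition and direct limits. A $k$-map is an $l$-map for $l<k$, and sends $\rho_k^P$ into $\rho_k^Q$. We use the following form of the Shift Lemma.

\begin{lem}\label{lem:shift}
In a transitive model $X$ of $\ZFC$, let $G$ background $S$ and let $Q$ be a premouse. Let $\sigma:e\to S$ be a $0$-map, $E=F^e$ and $\kappa=\crit(E)$. Let $\pi:P\to Q$ be a $k$-map with $\kappa<\rho_k^P$. Suppose that $\pow(\kappa)\cap P=\pow(\kappa)\cap e$, and that $\pi,\sigma$ agree on this set. Then
\[
\pi^+([a,f])=i_G(\pi(f))(\sigma(a))\qquad(a\in[\nu(e)]^{<\om})
\]
defines a $k$-map $\pi^+:\Ult_k(P,E)\to i_G(Q)$ with $\pi^+\circ i_E=i_G\circ\pi$. Moreover, $\pi^+(A)=\sigma(A)$ whenever $A\in e$ and $A\sub\mu<\nu(e)$.
\end{lem}
\begin{proof}
We have $Y\in E_a$ iff $\sigma(Y)\in F^S_{\sigma(a)}$ iff $\sigma(a)\in i_G(\pi(Y))$. By \L o\'s's theorem $\pi^+$ is $\Sigma_0$-elementary on the reducts, and the displayed formula gives the canonical extension of this map. When $k=0$, add a predicate for the cardinals to get their preservation. By acceptability this predicate is amenable and is respected by $\pi$ and $i_E$.

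For the last assertion write $A=[a,f]_E$, where $f\in e$ takes values in $\pow(\kappa)$. This is a $\Sigma_0$ fact about a fragment of $E$ lying in $\core_0(e)$. So $\sigma(A)=[\sigma(a),\sigma(f)]_{F^S}\cap\sigma(\mu)$. Since $\sigma(a)$ and $\sigma(\mu)$ lie below $\nu(S)$, the right side is $i_G(\pi(f))(\sigma(a))\cap\sigma(\mu)=\pi^+(A)$.
\end{proof}

\begin{dfn}
A \textbf{block} of a premouse $S$ is a $P\pins S$ such that $\rho_\om^P$ is a cardinal of $S$.
\end{dfn}

Equivalently, no $Q$ with $P\pins Q\pins S$ has a smaller projectum. So every $P\pins S$ has a least block extending it, namely the first $Q$ with $P\ins Q\pins S$ whose projectum is minimal among all such $Q$.

\section{The bicephalus}\label{sec:biceph}

We need only the following special case of the bicephali of \cite{S}. Put $\rho_{-1}^M=\OR^M$, and read degree $-1$ as degree $0$ for ultrapowers and embeddings.

\begin{dfn}
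A \textbf{bicephalus} of degree $(m,n)$, where $-1\le m,n<\om$, is a triple $(\rho,M,N)$ such that:
\begin{enumerate}[label=--]
\item $M$ and $N$, the \textbf{heads}, are distinct premice in which $\rho$ is a cardinal,
\item $M|\rho=N|\rho$ and $\pow(\rho)\cap M=\pow(\rho)\cap N$,
\item $M$ is $(m+1)$-sound and $\rho_{m+1}^M=\rho<\rho_m^M$, and likewise for $N$ and $n$.
\end{enumerate}
\end{dfn}

Thus $m=-1$ means that $M$ is type 3 with $\nu(M)=\rho$. The heads are not lined up, since each defines a subset of $\rho$ which belongs to neither.

\begin{dfn}
A \textbf{tree} on a bicephalus follows the rules for maximal trees, except that it has two kinds of node. A \textbf{single} node carries a premouse. A \textbf{double} node $\beta$ carries a triple $(\rho_\beta,M_\beta,N_\beta)$, whose heads have degrees $m$ and $n$, and $E_\beta$ may be taken from either head. The root is double.

Suppose $E_\alpha$ is applied at a double node $\beta$. Consider the head from which $E_\beta$ was taken. If $\crit(E_\alpha)<\rho_\beta$ and $E_\alpha$ is total over that head, then $\alpha+1$ is double: we take the ultrapower of both heads at their degrees, and $\rho_{\alpha+1}$ is the supremum of the image of $\rho_\beta$. Otherwise $\alpha+1$ is single, and is obtained from that head in the usual way. A limit node is double iff all nodes on its branch are, and we take direct limits.
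\end{dfn}

\begin{lem}\label{lem:iterates}
Each double node $\alpha$ carries a bicephalus of degree $(m,n)$, and $\lambda_\beta\le\rho_\alpha$ for all $\beta<\alpha$. At a single node, Fact \ref{fact:pres}(b) applies to the part of the branch after its last drop, where leaving the double nodes counts as a drop.
\end{lem}
\begin{proof}
The last assertion is immediate from the rules. The bound on lengths holds because $\kappa<\rho_\beta$ implies $\kappa^+\le\rho_\beta$, and the image of $\kappa^+$ is cofinal in an ordinal at least the length of the extender applied.

Let $(\rho,M,N)$ be the root and $(\rho',M',N')$ a double node, with branch maps $i$ and $j$. Put $R=M|\rho$. In each ultrapower, the functions into bounded parts of the current $R$ belong to it. So $i\rest R=j\rest R$, and this map is cofinal into $M'|\rho'=N'|\rho'$. The third clause of the definition follows from Fact \ref{fact:pres}(a), or, if $m=-1$, from the definition of type 3 ultrapowers.

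For $A\sub\rho\times\rho$ in $M$, put $\hat A=\bigcup_{\gamma<\rho}i(A\cap(\gamma\times\gamma))$. We claim that the subsets of $\rho'$ in $M'$ are exactly the sections $\{\xi:(b,\xi)\in\hat A\}$, for such $A$ and $b<\rho'$. This description is the same for $N'$, so it gives $\pow(\rho')\cap M'=\pow(\rho')\cap N'$.

Suppose $m\ge0$. Then $\hat A=i(A)\cap(\rho'\times\rho')\in M'$. Conversely, any $Y\sub\rho'$ in $M'$ is $i(f)(b)$ for some $\rSigma_m$ function $f$ on an ordinal $\gamma<\rho$ and some $b<i(\gamma)$. (If $m=0$, take $f\in M$.) The set $A=\{(u,\xi):\xi\in f(u)\cap\rho\}$ is in $M$ because $\rho<\rho_m^M$, and $Y$ is a section of $\hat A$.

Suppose $m=-1$. Let $F=F^M$, $\mu=\crit(F)$ and $U=\Ult(M|\mu^{+M},F)$. Define $F',U'$ likewise from $M'$, and let $\psi:U\to U'$ be the shift map, which extends $i\rest R$. Every element of $U'$ is $i_{F'}(f')(a)$ with $a\in[\rho']^{<\om}$. Since $i$ is continuous at $\mu^{+M}$, we can write $f'=i(h)(c)$ with $h\in M|\mu^{+M}$ and $c<i(\mu)$. So the element is $\psi(i_F(h))(c)(a)$. Thus the previous argument applies to $\psi:U\to U'$. This suffices, as $U,U'$ have the same subsets of $\rho,\rho'$ as $M,M'$ respectively.

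Finally suppose $M'=N'$. Then $m=n$. Pulling back along $i\rest R=j\rest R$ shows that $M$ and $N$ have the same $(m+1)$st standard reduct. By soundness $M=N$, a contradiction.
\end{proof}

\begin{tm}\label{tm:biceph}
No countable bicephalus is $(\om_1+1)$-iterable.
\end{tm}
\begin{proof}
Suppose otherwise. We build two padded trees on the bicephalus, both by its strategy. At each stage, each side \textbf{displays} one premouse: its current model, or one of the heads if its current node is double. On reaching a new double node a side displays the first head. It keeps that head until it moves or we switch it.

If the displayed premice are not lined up, we iterate their least disagreement. If there are two extenders there with different natural lengths, we use only the one with the smaller natural length. (This rule, taken from \cite{S}, accommodates superstrongs.) Write $\lambda_\alpha,\nu_\alpha$ for the length and natural length used at stage $\alpha$. As usual, if $\beta<\alpha$ then $\nu_\beta<\nu_\alpha$ and $\lambda_\beta\le\lambda_\alpha$, and $\lambda_\beta$ is a cardinal of the exit model at $\alpha$ or its height. It follows that
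\begin{equation}\label{eq:incomp}
\text{no extender used on one side is compatible with one used on the other.}
\end{equation}
For extenders used at the same stage this is clear. Otherwise, by the ISC, the later exit model would contain the earlier extender, and so would collapse its length.

\begin{clm*}
Suppose the displayed premice $P,Q$ are lined up at stage $\alpha$. Then one of them is both an initial segment of the other and a head of a bicephalus $(\rho,M,N)$ at its current node, with $\lambda_\beta\le\rho$ for all $\beta<\alpha$.
\end{clm*}
\begin{proof}
Suppose $P\pins Q$. Then $P$ is sound, so by Lemma \ref{lem:iterates} it is a head, with associated cardinal $\rho$ say. The lengths used on its side are $\le\rho$. A length used on the other side is $\le\OR^P$ and is a cardinal of $Q$. Since $P$ projects to $\rho$, that length is also $\le\rho$.

Now suppose $P=Q$. If both nodes are single, then by Fact \ref{fact:pres}(b) the two branch embeddings after the last drops are equal. Their first extenders are then compatible, contrary to (\ref{eq:incomp}). If both nodes are double, take the one with the larger $\rho$. Otherwise, say $P$ is a head of degree $m$ with cardinal $\rho$, and $Q$ is at a single node of degree $k$. This premouse is $(m+1)$-sound but not $(k+1)$-sound, so $k\ge m+1$. By (\ref{eq:tree}), the lengths used on the side of $Q$ are $\le\rho_k^Q\le\rho_{m+1}^P=\rho$.
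\end{proof}

In the situation of the claim we \textbf{switch}: the head it provides is replaced by its partner. The two heads are not lined up, so neither are the premice now displayed. Their least disagreement lies above $\rho$, hence above all earlier lengths. So the comparison continues, and the properties above are preserved. A side switches at most once at any node, since the next length exceeds $\rho$. Hence the displayed premice are also defined at limit stages.

The comparison therefore reaches $\om_1$. Both sides move cofinally often, as the $\nu_\alpha$ increase and the earlier models are countable. Now apply the usual reflection argument \cite[Theorem 3.11]{outline}. Take a countable transitive $H$ and an elementary $\pi:H\to V_\theta$ with the comparison in its range, and let $\kappa=\crit(\pi)$. Then $\kappa$ is on both final branches, neither branch drops after $\kappa$, and the models at $\kappa$ have the same subsets of $\kappa$. Both branch embeddings from $\kappa$ to $\om_1$ agree with $\pi$ on these sets. So their first extenders are compatible, contrary to (\ref{eq:incomp}).
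\end{proof}

\section{The ultra-stack and its large cardinals}\label{sec:stack}

The next two definitions are Schlutzenberg's \cite[\S6]{S}, and are made in $\ZFC$.

\begin{dfn}\label{dfn:con}
A \textbf{construction} is a sequence $\CC=\langle S_\alpha\rangle_{\alpha\le\lambda}$ of premice, its \textbf{stages}, with $S_0=V_\om$. At a limit, the stage is the passive premouse whose proper segments are those which are proper segments of all sufficiently late earlier stages. Each successor step has one of the following forms.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Background.} $S_\alpha$ is passive, $S_{\alpha+1}=(S_\alpha,F)$, and some $G$ backgrounds $S_{\alpha+1}$.
\item \emph{Core.} $S_{\alpha+1}=\J(Q)$, where $Q=\core_\om(S_\alpha)$, and the conclusions of Fact \ref{fact:solid}(a) hold at each step in forming this core.
\item \emph{Import.} $\alpha$ is a limit and $S_{\alpha+1}=\J(Q)$, where for some $G$ and $\rho$ with $\crit(G)\le\rho\le\str(G)$, $Q$ is a block of $i_G(S_\alpha)$ with $\rho_\om^Q=\rho<\OR^Q$ and $Q||\rho^{+Q}=S_\alpha$.
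\end{enumerate}
The form of each step, and its witness $G$, are part of $\CC$. In (2) and (3) we say that the step \textbf{adds} $Q$. A premouse is \textbf{certified} if some construction adds it.
\end{dfn}

These are the ultra-backgrounded constructions of \cite{S}, up to indexing. There an imported $Q$ is listed as a separate stage, but the next stage can only be $\J(Q)$. The exact form of the proviso in (2) is immaterial, since we show that it always holds.

\begin{dfn}
The \textbf{ultra-stack} $\langle R_\eta\rangle_{\eta\le\OR}$ starts with $R_0=V_\om$ and takes unions at limits. Given $R_\eta$, let $\Ss_\eta$ be the set of certified $R$ with $R_\eta\pins R$ and $\rho_\om^R=\OR^{R_\eta}$. If the members of $\Ss_\eta$ are pairwise lined up, then $R_{\eta+1}$ is their union. Otherwise the ultra-stack is undefined.
\end{dfn}

\begin{tm}[Schlutzenberg]\label{tm:main}
Assume $\ZF$. Let $W$ be a transitive model of $\ZFC$, possibly a proper class, with an $(\om_1+1)$-strategy for arbitrary coarse trees.
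\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S$ is a stage of a construction of $W$, or is added by one, then for each $n<\om$, $\core_n(S)$ exists and is $(n,\om_1,\om_1+1)^*$-iterable and $(n+1)$-universal, and $\core_{n+1}(S)$ is $(n+1)$-solid.
\item The ultra-stack of $W$ is defined. Write $K=L[\mathbb E]$ for its last model.
\item If $W$ has a class wellorder, not necessarily definable over $W$, then $K$ is $(0,\om_1,\om_1+1)^*$-iterable.
\item A cardinal is strong in $W$ iff it is strong in $K$.
\item Every Woodin cardinal of $W$ is Woodin in $K$.
\end{enumerate}
In \textup{(d)} and \textup{(e)} the large cardinals of $K$ are witnessed by extenders on its sequence.
\end{tm}

We begin with three $\ZFC$ lemmas about blocks.

\begin{lem}\label{lem:blocks}
Each block of a stage $S_\xi$ is added at some step $\alpha+1\le\xi$, and is a block of every stage from $\alpha+1$ to $\xi$.
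\end{lem}
\begin{proof}
We use induction on $\xi$. A background step does not change the blocks. Suppose step $\alpha+1$ adds $Q$, and $\theta=\rho_\om^Q$. Then $Q||\theta^{+Q}=S_\alpha||\theta^{+S_\alpha}$. So the blocks of $S_{\alpha+1}$ are $Q$ and those blocks of $S_\alpha$ which have projectum $\le\theta$.

Let $\xi$ be a limit and $P$ a block of $S_\xi$. For large $\alpha\le\xi$, let $P_\alpha$ be the least block of $S_\alpha$ extending $P$. By the previous paragraph, either $P_{\alpha+1}=P_\alpha$ or $P_{\alpha+1}$ has a smaller projectum. If $P_\alpha$ is eventually constant below a limit $\beta$, then $P_\beta$ is that constant value, by the description of least blocks. So $P_\alpha$ changes only finitely often, and its final value is $P_\xi=P$. Now apply the induction hypothesis.
\end{proof}

\begin{lem}\label{lem:splice}
Let $S$ be a passive premouse with no largest proper segment, all of whose blocks are certified. Then $S$ is a limit stage of a construction.
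\end{lem}
\begin{proof}
List the blocks of $S$ in increasing order as $\langle P_\iota\rangle$. Put $T_0=V_\om$ and $T_{\iota+1}=\J(P_\iota)$, and take unions at limits. Fix $\iota$ and a construction which ends by adding $P_\iota$. The earlier blocks of $S$ are blocks of $\J(P_\iota)$. By Lemma \ref{lem:blocks}, each is added at a step after which it persists. These steps occur in the order of the blocks, and the stage at their supremum is $T_\iota$. So a final segment of the construction leads from $T_\iota$ to $T_{\iota+1}$ and keeps all the earlier blocks.

Concatenate these segments. The result is a construction reaching $S$, because the legality of a step depends only on the preceding stage and on whether its index is a limit.
\end{proof}

\begin{lem}\label{lem:origin}
Let $Q$ be a block of $S^\CC_\xi$. Then there are a finite linear iteration $i:V\to V'$, by extenders of strength $\ge\rho_\om^Q$, and $\xi'<i(\xi)$, such that $Q=\core_\om(S^{i(\CC)}_{\xi'})$.
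\end{lem}
\begin{proof}
Take the first step $\alpha+1\le\xi$ which adds $Q$. If it is a core step, we are done. Otherwise it has a witness $G$, and in $\Ult(V,G)$ the same $Q$ is a block of stage $i_G(\alpha)<i_G(\xi)$ of $i_G(\CC)$. Repeat there. The process stops, since otherwise we would have an internal linear iteration of length $\om$ with an illfounded limit.
\end{proof}

Here is all the iterability we need. Its proof, in \S\ref{sec:it}, uses nothing from the rest of this section.

\begin{lem}\label{lem:it}
Let $W$ be as in Theorem \ref{tm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $S$ be a stage in a finite linear iterate of $W$ such that $\core_k(S)$ exists. Then any $P$ with a $k$-map into $\core_k(S)$ is $k$-iterable. For $k=0$, this also holds if $S$ is a backgrounded pseudo-premouse whose passive version is a stage.
\item Let $(\rho,M,N)$ be a bicephalus. Suppose its heads embed elementarily into certified premice of $W$, by maps which agree on $M|\rho$. Then it is $(\om_1+1)$-iterable.
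\item If $K$ is defined, its cardinal initial segments are stages, and $W$ has a class wellorder, then $K$ is $0$-iterable.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{tm:main}]
For stages, part (a) follows by induction on $n$ from Lemma \ref{lem:it}(i) and Fact \ref{fact:solid}. An added premouse is sound, and by Lemma \ref{lem:origin} it is the core of a stage in a finite iterate, so Lemma \ref{lem:it}(i) applies to it too. In particular, the core of every stage is certified. We now work in $W$.

\begin{clm}\label{clm:stack}
Each $R_\eta$ is defined and is a stage, and its blocks are certified. Its infinite cardinals are the heights of the $R_\beta$ for $\beta<\eta$, and each $\Ss_\beta$ consists of proper segments of $R_{\beta+1}$. Moreover, no stage extending $R_\eta$ projects below $\OR^{R_\eta}$.
\end{clm}
\begin{proof}
We use induction on $\eta$. Put $\rho=\OR^{R_\eta}$. The last assertion follows from the others. For suppose a stage $S$ extends $R_\eta$, and $\theta=\rho_\om^S<\rho$. Then $\theta=\OR^{R_\beta}$ for some $\beta<\eta$. The core of $S$ agrees with $S$ below $\theta^{+S}\ge\OR^{R_{\beta+1}}$. So it belongs to $\Ss_\beta$ but is not a proper segment of $R_{\beta+1}$, which is impossible.

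Limit steps follow from Lemma \ref{lem:splice}, so we pass from $\eta$ to $\eta+1$. Let $R$ be $R_\eta$ or a member of $\Ss_\eta$. Then $R$ is certified with projectum $\rho$, so $\J(R)$ is a stage. It projects exactly to $\rho$, by the previous paragraph. Its core is therefore a member of $\Ss_\eta$ properly extending $R$. Thus $\Ss_\eta$ is non-empty and has no maximal element.

Suppose $M,N\in\Ss_\eta$ are not lined up, with $(\OR^M,\OR^N)$ lexicographically least. Their proper segments with projectum $\rho$ are certified, by Lemma \ref{lem:blocks} applied to $\J(M)$ and $\J(N)$. By minimality, $M$ and $N$ have the same such segments, and hence the same subsets of $\rho$. So $(\rho,M,N)$ is a bicephalus. By Lemma \ref{lem:it}(ii), a countable elementary hull of it is $(\om_1+1)$-iterable in the ambient universe. This contradicts Theorem \ref{tm:biceph}.

So $R_{\eta+1}$ is defined, and its largest cardinal is $\rho$. Each of its blocks is a block of $\J(R)$ for some $R\in\Ss_\eta$, and so is certified. By Lemma \ref{lem:splice} it is a stage.
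\end{proof}

This proves (b), and (c) follows from Lemma \ref{lem:it}(iii). By Fact \ref{fact:solid}(b), condensation holds for the segments of $K$, and of $i_F(K)$ for any extender $F$.

\begin{clm}\label{clm:cohere}
For each cardinal $\tau$ of $K$, every sufficiently strong extender $F$ satisfies $i_F(K)|\tau=K|\tau$.
\end{clm}
\begin{proof}
Choose $\chi=|V_\chi|>\tau$ such that $V_\chi$ contains a construction ending in $K|\tau$. Let $\str(F)\ge\chi$ and $X=\Ult(W,F)$. This construction is also a construction of $X$, since its witnesses are checked in $V_\chi$. We show by induction that $R^X_\eta=R_\eta$ whenever $\OR^{R_\eta}\le\tau$.

Suppose $R^X_\eta=R_\eta$ has height $\rho<\tau$, and let $\zeta$ be the height of $R_{\eta+1}$. If $\rho<\crit(F)$ then $i_F$ fixes $R_{\eta+1}$, so assume $\crit(F)\le\rho$. The blocks of $R_{\eta+1}$ are certified in $X$, so $R_{\eta+1}=R^X_{\eta+1}||\zeta$. If $R^X_{\eta+1}$ is longer, let $Q$ be its first segment of height $\ge\zeta$ with projectum $\rho$. Then $Q||\rho^{+Q}=R_{\eta+1}$. Also $Q$ is a block of $i_F(R_{\eta+1})$, which is a cardinal initial segment of $K^X$ of height $>\rho$. As $R_{\eta+1}$ is a limit stage, $F$ imports $Q$. So $Q\in\Ss_\eta$, although its height is at least $\zeta$, a contradiction.
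\end{proof}

\begin{clm}\label{clm:inherit}
Let $\tau$ be a limit cardinal. Suppose $\kappa=\crit(F)<\tau\le\str(F)$ and $i_F(K)|\tau=K|\tau$. Let $F_\nu$ be the trivial completion of $F\rest\nu$, as an extender over $K$. Then for each $K$-cardinal $\delta\in(\kappa,\tau)$, $F_\delta$ has natural length $\delta$ and is on the sequence of $K$.
\end{clm}
\begin{proof}
We first observe the following, for $K$-cardinals $\delta$.
\begin{enumerate}
\item[$(*)$] If $P=(K||\xi,E)$ is a premouse or pseudo-premouse with largest cardinal $\delta$, and $F$ backgrounds $P$, then $P\pins K$.
\end{enumerate}
Indeed, $K||\xi$ is a stage by Lemma \ref{lem:splice}. So $P$ is a premouse, by Lemma \ref{lem:it}(i) and Fact \ref{fact:isc}, and hence a stage. Being active, it projects to $\delta$ or below. By Claim \ref{clm:stack} its projectum is $\delta$, so its core is a segment of $K$. The core agrees with $P$ below $\delta^{+P}=\xi$, and the core map is the identity below $\delta$. So the core is $P$, which proves $(*)$.

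Let $U_\nu=\Ult(K,F\rest\nu)$, and let $k_\nu:U_\nu\to i_F(K)$ be the factor map. It is the identity below $\nu$, and $\nu$ is a generator iff $\crit(k_\nu)=\nu$. For a $K$-cardinal $\delta\in(\kappa,\tau)$ we have $U_\delta||\lh(F_\delta)=K||\lh(F_\delta)$. This is immediate if $k_\delta(\delta)=\delta$, and otherwise follows from condensation, as $K|\delta$ is passive.

So by $(*)$ it is enough to show that $\nu(F_\delta)=\delta$ and $F_\delta$ satisfies the ISC. For $\delta=\kappa^{+K}$ this is trivial. For larger $\delta$ it holds provided that $F_\nu$ has natural length $\nu$ and is on the sequence of $K$, for cofinally many $\nu<\delta$. We argue by induction, so limit cardinals are immediate. Assume the claim for $\delta$, and write $\delta^+$ for $\delta^{+K}$. Note that $\lh(F_\delta)<\delta^+$.

For $\nu\in(\delta,\delta^+]$ put $\xi_\nu=\delta^{+U_\nu}\ge\nu$. Then $k_\nu$ is the identity on $U_\nu||\xi_\nu=K||\xi_\nu$, and $k_\nu(\xi_\nu)=\delta^+$. So $\nu<\delta^+$ is a generator iff $\xi_\nu=\nu$. It follows that the generators in $(\delta,\delta^+)$ are closed in $\delta^+$.

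Let $\zeta\in[\delta,\delta^+)$ be a generator such that $F_{\zeta+1}$ is not type Z. Then $\lh(F_\delta)<\xi_{\zeta+1}$. For $\zeta=\delta$ this is what it means not to be type Z, and for $\zeta>\delta$ we have $\lh(F_\delta)\le\xi_\zeta=\zeta$. So $(K||\xi_{\zeta+1},F_{\zeta+1})$ is a pseudo-premouse, and by $(*)$,
\begin{equation}\label{eq:onseq}
F_{\zeta+1}\text{ is on the sequence of }K,\text{ and }\xi_{\zeta+1}<\delta^+.
\end{equation}
This applies whenever $\zeta$ is not a limit of generators. So it remains to see that the generators are unbounded in $\delta^+$.

Suppose not, and let $\nu=\nu(F\rest\delta^+)<\delta^+$. Then $U_\nu=U_{\delta^+}$, so $\lh(F_\nu)=\delta^+$ and $\nu>\delta$. By closure, $\nu=\zeta+1$ for a generator $\zeta\ge\delta$. By (\ref{eq:onseq}), $F_\nu$ is type Z, so $\zeta^{+U_\zeta}=\delta^+$. Since $\lh(F_\delta)<\delta^+$, we have $\zeta>\delta$. By condensation applied to $k_\zeta$, the premouse $U_\zeta||\delta^+$ is an initial segment of $K$ or of $\Ult(K|\zeta,F^{K|\zeta})$. The former is impossible because $\zeta$ is a cardinal of $U_\zeta$. The latter is impossible because that ultrapower has size $\delta$ in $K$.
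\end{proof}

If $\kappa$ is strong in $W$, then Claims \ref{clm:cohere} and \ref{clm:inherit} put total extenders $F_\delta$ with critical point $\kappa$ on the sequence of $K$, for arbitrarily large cardinals $\delta$. So $\kappa$ is strong in $K$.

Suppose $\theta$ is Woodin in $W$, and $A\sub\theta$ is in $K$. There is $\kappa<\theta$ such that, for each limit cardinal $\tau\in(\kappa,\theta)$, some $F$ as in Claim \ref{clm:inherit} satisfies $i_F(A)\cap\tau=A\cap\tau$. Since $k_\delta$ is the identity below $\delta$, the extenders $F_\delta$ witness that $\kappa$ is ${<\theta}$-$A$-strong in $K$. This proves (e).

Finally, suppose $\kappa$ is strong in $K$, and let $\delta=|V_\delta|>\kappa$. In $K$, the $(\kappa,\delta)$-extender derived from a sufficiently strong embedding has natural length and strength $\delta$. By Fact \ref{fact:strong}, applied to a long cardinal initial segment of $K$, there is an active $e\pins K$ with critical point $\kappa$ and $\nu(e)=\delta$. This $e$ is a block with projectum $\delta$. By Lemma \ref{lem:origin}, it is the core of a stage $S$ in an iterate $X$ with $V_\delta^X=V_\delta$. Then $S$ is active, $\crit(F^S)=\kappa$ and $\nu(S)\ge\delta$. So $X$ has an extender with critical point $\kappa$ and strength $\ge\delta$. Its restrictions to lengths below $\delta$ show that $\kappa$ is ${<\delta}$-strong in $W$. As $\delta$ was arbitrarily large, (d) follows.
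\end{proof}

\section{Iterability}\label{sec:it}

We now prove Lemma \ref{lem:it}. Below, $X$ ranges over models of coarse trees on $W$ by its strategy.

\begin{dfn}
A \textbf{realization} of $(P,k)$ in $X$ is a triple $(\CC,\xi,\pi)$, where $\CC$ is a construction of $X$ and $\pi:P\to\core_k(S^\CC_\xi)$ is a $k$-map. We call $\xi$ its \textbf{index}.

A \textbf{move} takes a finite linear iteration $i:X\to X'$, possibly trivial, and produces a realization $(i(\CC),\xi',\pi')$ in $X'$ of some $(P',k')$ with $P'\ins P$. The move is \textbf{$\mu$-safe} if $P$ and $P'$ have the same subsets of $\mu$, the maps $\pi$ and $\pi'$ agree on these, and the extenders of the iteration have strength $>\pi(\mu)$.
\end{dfn}

There are two kinds of move. To \textbf{lower} the degree from $k$ to $l$, compose $\pi$ with the core map $\core_k(S_\xi)\to\core_l(S_\xi)$. This changes neither $X$ nor $\xi$. It is $\mu$-safe for $\mu<\rho_k^P$, since the core map is the identity below the $k$th projectum. The second kind is as follows.

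\begin{lem}[Descent]\label{lem:descent}
Let $(\CC,\xi,\pi)$ realize $(P,0)$, and let $P'$ be a block of $P$. Then there is a move to a realization of $(P',\om)$, with index $\xi'<i(\xi)$, which is $\mu$-safe for all $\mu<\rho_\om^{P'}$.
\end{lem}
\begin{proof}
Let $\rho=\rho_\om^{P'}$ and $S=S_\xi$. If $P'\in\core_0(P)$, then $\pi(P')$ is a block of $S$ with projectum $\pi(\rho)$. Apply Lemma \ref{lem:origin} to $\pi(P')$, and let $\pi'$ be the restriction of $\pi$.

Otherwise $P$ is type 3 and $\rho=\nu(P)$. Then $S$ is active, so $\CC$ provides a background $G$ for it. Lemma \ref{lem:shift}, with $\sigma=\pi$, gives a $0$-map $\pi^+:\Ult_0(P,F^P)\to i_G(S)$ which agrees with $\pi$ on bounded subsets of $\rho$. By coherence, $P'$ is a block of $\Ult_0(P,F^P)$ and belongs to its squash. Also $\str(G)\ge\nu(S)>\pi(\mu)$ for $\mu<\rho$. So we pass to $\Ult(X,G)$ and apply the first case to $\pi^+$.
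\end{proof}

These moves involve no choices, because constructions carry their witnesses.

\subsection{Resurrection}

Suppose we have a realization of $(P,k)$ and an active $e\ins P$. Put $P_0=P$, and let $P_{l+1}$ be the least block of $P_l$ extending $e$, until $P_t=e$. The projecta of $P_1,\dots,P_t$ strictly increase. Lower $P_0$ to degree $0$, descend to $P_1$, lower it to degree $0$, and so on. We end with a $0$-map $\sigma:e\to S$, where $S$ is an active stage in a finite linear iterate of $X$. Let $G$ be its background.

Fix $\mu<\nu(e)$. Let $l$ be largest such that $l=0$ or $\rho_\om^{P_l}\le\mu$. Let $d$ be largest such that $\mu<\rho_d^{P_l}$, subject to $d\le k$ if $l=0$. In a maximal tree, an extender with critical point $\mu$ which measures exactly $\pow(\mu)\cap e$ is applied to $P_l$ at degree $d$. Our moves pass through a realization of $(P_l,d)$, which we call the \textbf{$\mu$-realization}. All moves after it are $\mu$-safe, and $\sigma(\mu)<\nu(S)$. Hence:
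\begin{enumerate}
\item[(R)] The map of the $\mu$-realization agrees with $\sigma$ on $\pow(\mu)\cap e$. All extenders used from that point on, including $G$, have strength $>\sigma(\mu)$.
\end{enumerate}
If $l=0$, the $\mu$-realization is the original one, lowered to degree $d$. If $l>0$, its index is less than the image of the original index.

\subsection{Lifting}

\begin{proof}[Proof of Lemma \ref{lem:it}]
We begin with (i). Given a $k$-maximal tree $\Tt$ on $P$, we build a coarse tree $\Uu$ by the strategy for $W$. It starts with the given finite iteration. For each node $\alpha$ of $\Tt$, there will be a model $X_\alpha$ of $\Uu$ and a realization $(\CC_\alpha,\xi_\alpha,\pi_\alpha)$ of $(M_\alpha,\deg(\alpha))$ in $X_\alpha$.

When $E_\alpha$ is chosen, we resurrect $e_\alpha$, obtaining $\sigma_\alpha$ and $G_\alpha$. The finite linear iteration of $X_\alpha$ used to do this is appended to $\Uu$ as it stands. We call its models the \textbf{run} at $\alpha$. The next extender of $\Uu$ is $G_\alpha$. We maintain two hypotheses.
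\begin{enumerate}[label=(L\arabic*)]
\item If $\beta<\alpha$ and $\mu<\nu_\beta$, then $\pi_\alpha$ and $\sigma_\beta$ agree on $\pow(\mu)\cap e_\beta$.
\item If $\beta<_\Tt\alpha$, then $X_\beta$ precedes $X_\alpha$ in the tree order of $\Uu$, with iteration map $i$ say. If $(\beta,\alpha]_\Tt$ drops in model or degree, then $(\xi_\alpha,\deg(\alpha))$ is lexicographically below $(i(\xi_\beta),\deg(\beta))$. Otherwise $(\CC_\alpha,\xi_\alpha)=i(\CC_\beta,\xi_\beta)$ and $\pi_\alpha\circ i^\Tt_{\beta\alpha}=i\circ\pi_\beta$, and $i$ uses just the $G_\gamma$ with $\gamma+1\in(\beta,\alpha]_\Tt$.
\end{enumerate}
Let $\beta<\alpha$ and $\mu<\nu_\beta$. By (\ref{eq:tree}), the $\mu$-realization at $\alpha$ is the original one. So (R) and (L1) give:
\begin{enumerate}
\item[(C)] $\sigma_\alpha$ and $\sigma_\beta$ agree on $\pow(\mu)\cap e_\beta=\pow(\mu)\cap e_\alpha$. The extenders of the run at $\alpha$, and $G_\alpha$, have strength $>\sigma_\beta(\mu)$.
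\end{enumerate}

\emph{Successor steps.} Let $\kappa=\crit(E_\alpha)$, and let $\beta$ be the $\Tt$-predecessor of $\alpha+1$, so $\kappa<\nu_\beta$. The $\kappa$-realization at $\beta$ lies in some model $Y$ of the run at $\beta$, and it realizes the premouse and degree to which $E_\alpha$ is applied. By (R) and (C), its map agrees with $\sigma_\alpha$ on $\pow(\kappa)\cap e_\alpha$. For the same reason, every extender of $\Uu$ from $Y$ onward has strength $>\sigma_\alpha(\kappa)=\crit(G_\alpha)$. So we may put $X_{\alpha+1}=\Ult(Y,G_\alpha)$, and Lemma \ref{lem:shift} gives a realization of $M_{\alpha+1}$ there. The last assertion of that lemma, with (C), gives (L1). The remarks after (R) give (L2).

\emph{Limit steps.} At a limit $\lambda$, the strategy for $W$ chooses a branch $c$ of $\Uu$, with wellfounded limit $X_\lambda$. A branch can enter the run at $\alpha$ only through $X_\alpha$. So $b=\{\alpha:X_\alpha\text{ is on }c\}$ is a cofinal branch of $\Tt$, and we choose it. By (L2) and the wellfoundedness of $X_\lambda$, it drops only finitely often. After the last drop the realizations commute, and we take their direct limit. This preserves (L2).

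For (L1), fix $\beta<\lambda$ and $\mu<\nu_\beta$. On a tail of $b$, all critical points exceed $\mu$. By (L2) and (C), those on the corresponding tail of $c$ exceed $\sigma_\beta(\mu)$. So $\pi_\lambda$ agrees on $\pow(\mu)\cap e_\beta$ with $\pi_\alpha$ for large $\alpha\in b$.

Every model of $\Tt$ embeds into a stage, and so is wellfounded. (This includes unsquashing, since active stages are backgrounded.) For a stack, start each round from the last realization of the previous round, and continue $\Uu$ above the model containing it. If player I first passes to an initial segment or a smaller degree, make finitely many moves to realize it. Every cofinal branch of $\Uu$ passes through the initial models of the rounds, so limits of rounds are handled like the limit steps above. Runs are finite, so $\Uu$ has length at most $\om_1+1$. The ISC of the top extender was never used, so the argument also covers pseudo-premice. This proves (i).

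\medskip
For (ii), fix constructions which add the two target premice. A double node $\alpha$ is realized in $X_\alpha$ by an $m$-map and an $n$-map of its heads into the images of these targets. The two maps agree on $M_\alpha|\rho_\alpha$, and send $\rho_\alpha$ into the projecta of their targets. We give such a node index $\infty$.

Suppose $E_\alpha$ is taken from the head $M_\alpha$, with target $Q$. Since $Q$ is a block of a stage, Lemma \ref{lem:origin} makes it the core of a stage in a finite iterate. Lowering to degree $m$ gives an ordinary realization of $M_\alpha$. This preliminary move is $\mu$-safe for all $\mu<\rho_\alpha$, and we follow it by the resurrection of $e_\alpha$. Then (C) still holds, since earlier lengths are $\le\rho_\alpha$.

If a later extender is applied here and gives a single node, we lift it as in (i), and the index falls from $\infty$ to an ordinal. If it gives a double node, then the whole run at $\alpha$ is safe for its critical point. So we apply its background to $X_\alpha$, and apply Lemma \ref{lem:shift} to both heads. The formula in that lemma shows that the new maps agree on the new common part. By commutativity, they send the new $\rho$ into the new projecta. Limit steps are as before.

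\medskip
For (iii), use the class wellorder to choose a construction $\CC^\tau$ ending in $K|\tau$, for each $K$-cardinal $\tau$. A non-dropping iterate of $K$ is realized by a $0$-map $\pi$ into $K^X$, and has index $\infty$. To descend to a block $P'$, let $i:W\to X$ be the iteration map, and take the least $\tau$ with $\pi(P')\pins i(K|\tau)$. Then $\pi(P')$ is a block of the last stage of $i(\CC^\tau)$, and Lemma \ref{lem:origin} gives the conclusion of Lemma \ref{lem:descent} with an ordinal index. The rest of the proof of (i) is unchanged.
\end{proof}

\begin{rem}
The lifting of a maximal tree does not use the bound $\om_1$. Every proper segment of $K$ is realized at degree $\om$ after finitely many descents. So if $W$ is $\theta$-iterable for a limit ordinal $\theta$, then every such segment is $(\om,\theta)$-iterable, by trees which lift to coarse trees on $W$.
\end{rem}

\section{Questions}

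Each of our two arguments gives up something which \cite{S} needs for its other results. So we ask:
\begin{enumerate}[label=--]
\item Is there a comparably simple lifting whose background trees are non-overlapping?
\item Can switching heads shorten the analysis of unsound bicephali and cephalanxes, and hence the proof of condensation from normal iterability?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ms} D. A. Martin and J. R. Steel. Iteration trees. \emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{fsit} W. J. Mitchell and J. R. Steel. \emph{Fine structure and iteration trees}. Lecture Notes in Logic 3, Springer, 1994.
\bibitem{wdj} I. Neeman and J. R. Steel. A weak Dodd--Jensen lemma. \emph{J. Symbolic Logic} 64 (1999).
\bibitem{ssz} R. Schindler, J. R. Steel and M. Zeman. Deconstructing inner model theory. \emph{J. Symbolic Logic} 67 (2002).
\bibitem{S} F. Schlutzenberg. A premouse inheriting strong cardinals from $V$. \emph{Ann. Pure Appl. Logic} 171 (2020). arXiv:1506.04116.
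\bibitem{extmax} F. Schlutzenberg. The definability of $\mathbb E$ in self-iterable mice. \emph{Ann. Pure Appl. Logic} 174 (2023). arXiv:1412.0085.
\bibitem{def} F. Schlutzenberg. The definability of the extender sequence $\mathbb E$ from $\mathbb E\rest\aleph_1$ in $L[\mathbb E]$. \emph{J. Symbolic Logic} 89 (2024), 427--459. arXiv:1906.00276.
\bibitem{fsfni} F. Schlutzenberg. Fine structure from normal iterability. arXiv:2011.10037.
\bibitem{scales} F. Schlutzenberg. Mouse scales. arXiv:2310.19764.
\bibitem{res} F. Schlutzenberg. Reconstructing resurrection. arXiv:1811.04236.
\bibitem{operator} F. Schlutzenberg and N. Trang. The fine structure of operator mice. arXiv:1604.00083.
\bibitem{local} J. R. Steel. Local $K^c$ constructions. \emph{J. Symbolic Logic} 72 (2007).
\bibitem{outline} J. R. Steel. An outline of inner model theory. In \emph{Handbook of set theory}, Springer, 2010.
\bibitem{zeman} M. Zeman. \emph{Inner models and large cardinals}. De Gruyter, 2002.
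\end{thebibliography}

\end{document}
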